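\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\sceq}{\mathrel{\mathop:}=}
\newcommand{\bmat}[4]{\begin{bmatrix} #1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title[Odd and even Maass cusp forms]{Odd and even Maass cusp forms for Hecke triangle groups, and twisted traces}
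\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Pohl wrote the Selberg zeta function of a cofinite Hecke triangle group $\Gamma_q$ as a product of two Fredholm determinants. Pohl proved that, for $\Rea s>0$, one factor vanishes exactly on the odd spectrum and the other exactly on the even spectrum. We give a short proof of her theorem which does not use the billiard flow and is the same for odd and even $q$. Both determinants are computed from traces of the unsplit transfer operator, twisted by a reflection. These traces are evaluated by following the axes of hyperbolic elements through a tessellation by ideal $q$-gons.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Transfer operators link the geodesic flow on a hyperbolic orbifold to its Maass cusp forms. This article studies that link for the cofinite Hecke triangle groups
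\[
 \Gamma_q \sceq \left\langle \bmat{0}{1}{-1}{0}, \bmat{1}{2\cos\frac{\pi}{q}}{0}{1}\right\rangle \leq \PSL_2(\R) \qquad (q\in\N,\ q\geq 3).
\]
Each of them is normalized by a reflection, which separates its spectrum into an odd and an even part. M\"oller and Pohl \cite{MP} found a parallel separation on the dynamical side (see Section~\ref{sec_TO} for the definitions):
\begin{itemize}
\item They constructed nuclear transfer operators $\mc L_s$ whose Fredholm determinant is the Selberg zeta function $Z$ of $\Gamma_q$.
\item They split $\mc L_s$ into two operators $\mc L_s^\pm$ with $Z(s)=\det(1-\mc L_s^+)\det(1-\mc L_s^-)$.
\end{itemize}
For the modular group $\Gamma_3$ this is Mayer's factorization \cite{Mayer}, and Efrat \cite{Efrat} showed that its factors belong to the even and the odd spectrum. Pohl \cite{Pohl} extended Efrat's result to all $q$. Her theorem, in which $\mc L_s^\pm$ is denoted by $\mc L_{G,s}^\pm$, reads as follows.

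\begin{thm}\label{main}
Let $q\geq 3$ and $\Rea s>0$. Then $s$ is a zero of $\det(1-\mc L_s^-)$ exactly when $s(1-s)$ is the eigenvalue of an odd Maass cusp form for $\Gamma_q$. It is a zero of $\det(1-\mc L_s^+)$ exactly when it is a parameter of the even spectrum.
\end{thm}

The proof in \cite{Pohl} realizes $\mc L_s^\pm$ as transfer operators for the billiard flow in a hyperbolic triangle. It has separate parts for odd and even $q$. For even $q$, a periodic trajectory runs along a side of the triangle, and one has to average four weighted relations and to track multiple codings. The billiard approach is extended to unitary representations in \cite{Pohl_rep}. Adam and Pohl \cite{AP} later related the $1$-eigenfunctions of $\mc L_s^\pm$ to period functions, which leads to Maass cusp forms through \cite{MP} and parabolic cohomology. That route gives more than the location of the zeros and needs considerably more theory.

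Here we derive Theorem~\ref{main} from one formula, Theorem~\ref{detformula} below, which holds for all $q$. We take two results from the literature, both of which are also inputs of \cite{Pohl}: the analytic set-up of the operators from \cite{MP}, and Venkov's description \cite{Venkov} of the zeros of the Dirichlet and Neumann zeta functions. We use no result proved in \cite{Pohl}, and none of the symbolic dynamics or determinant identities of \cite{MP}.

The individual techniques are known. Computing symmetry-reduced determinants from twisted traces is a method of Cvitanovi\'c and Eckhardt \cite{CE}, who also discuss boundary orbits. Borthwick and Weich \cite{BW} made it rigorous for holomorphic iterated function schemes. Cutting sequences are used as by Series \cite{Series}. Our count of words extends to orientation-reversing elements the counts in \cite{LZ} for $\Gamma_3$ and in \cite{MP} for $\Gamma_q$. What we add is a way of combining these techniques under which the boundary trajectory needs no coding of its own.

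Sections~\ref{sec_prelim} and \ref{sec_TO} contain the definitions and the quoted results. Section~\ref{sec_strategy} outlines the proof, Section~\ref{sec_proof} carries it out, and Section~\ref{sec_remarks} records some consequences. We write $\N=\{1,2,\ldots\}$, fix $q$, and abbreviate $\Gamma\sceq\Gamma_q$.

\section{Preliminaries on Hecke triangle groups, zeta functions and Maass cusp forms}\label{sec_prelim}

Let $\lambda\sceq 2\cos\frac\pi q$ and
\[
 S\sceq\bmat{0}{1}{-1}{0},\quad T\sceq\bmat{1}{\lambda}{0}{1},\quad U\sceq TS,\quad Q\sceq\bmat{0}{1}{1}{0}.
\]
On the upper half-plane $\h$, the element $U$ is a rotation through $2\pi/q$ about $\varrho\sceq e^{i\pi/q}$, and $Q\in\PGL_2(\R)$ is the reflection $z\mapsto 1/\overline z$. Since $QSQ=S$ and $QUQ=U^{-1}$, the set $\wt\Gamma\sceq\Gamma\cup\Gamma Q$ is a group. We put $\det\gamma=1$ on $\Gamma$ and $\det\gamma=-1$ on $\Gamma Q$. The elements
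\[
 h_k\sceq U^kS,\qquad g_k\sceq h_k^{-1}\qquad (1\leq k\leq q-1)
\]
satisfy $h_1=T$ and
\begin{equation}\label{symm}
 Qh_kQ=h_{q-k}.
\end{equation}

We call $\gamma\in\wt\Gamma$ \emph{hyperbolic} if $\gamma^2$ is a hyperbolic element of $\Gamma$, and a \emph{glide reflection} if moreover $\det\gamma=-1$. A hyperbolic $\gamma$ moves its axis by a distance $\log N(\gamma)>0$. We orient the axis towards the attracting fixed point, at which $\gamma$, as a M\"obius transformation, has derivative $\det\gamma\cdot N(\gamma)^{-1}$. The endpoints of the axis are not \emph{cuspidal}, that is, not in $\Gamma.\infty$.

The isometries preserving an oriented geodesic form an abelian group. Hence the centralizer of $\gamma$ \emph{in $\Gamma$} is the infinite cyclic group of all translations in $\Gamma$ along the axis. Let $\gamma_0$ be its generator that moves forward, and define $\nu(\gamma)\in\N$ by
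\[
 \gamma^2=\gamma_0^{\nu(\gamma)}.
\]
The symbol $[\gamma]$ always denotes the conjugacy class \emph{under $\Gamma$}. For a glide reflection it is also the class under $\wt\Gamma=\Gamma\cup\Gamma\gamma$.

The Selberg zeta function is
\[
 Z(s)\sceq\prod_{[g]}\prod_{k=0}^\infty\big(1-N(g)^{-(s+k)}\big)\qquad(\Rea s>1),
\]
where $g\in\Gamma$ is hyperbolic with $g=g_0$. For even $q$, the element $h_{q/2}$ is hyperbolic and commutes with $Q$. We call the classes $[h_{q/2}^jQ]$, $j\in\N$, the \emph{boundary classes}. For odd $q$ there are none. Let $\mc P$ be the set of the non-boundary classes of \emph{primitive} glide reflections, meaning those that are not proper powers in $\wt\Gamma$. Put
\[
 E_h(s)\sceq\prod_{k=0}^\infty\left(\frac{1-N(h)^{-(s+k)}}{1+N(h)^{-(s+k)}}\right)^{(-1)^k},\qquad Y(s)\sceq\prod_{[h]\in\mc P}E_h(s).
\]
Each single $E_h$ is holomorphic and zero-free on $\Rea s>0$. Venkov's zeta functions for the Neumann ($+$) and the Dirichlet ($-$) problem are
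\begin{equation}\label{ZV}
 Z^V_\pm\sceq Z^2\,Y^{\pm2}\,E^{\pm1},
\end{equation}
where $E\sceq1$ for odd $q$ and $E\sceq E_{h_{q/2}Q}$ for even $q$. Counting further boundary classes as primitive would change \eqref{ZV} only by a factor that is holomorphic and zero-free on $\Rea s>0$.

A Maass cusp form $u$ for $\Gamma$ is \emph{even} if $u(-\overline z)=u(z)$ and \emph{odd} if $u(-\overline z)=-u(z)$. We quote Venkov's theorem in the normalization used in \cite{Pohl}.

\begin{thm}[{\cite[Theorems~5.1.3, 5.1.4, 6.6.3]{Venkov}}]\label{Venkov}
The products $Z^V_\pm$ converge absolutely for $\Rea s>1$ and continue meromorphically to $\C$. In the half-plane $\Rea s>0$ the following holds.
\begin{enumerate}[{\rm (i)}]
\item The zeros of $Z^V_-$ are the $s$ for which $s(1-s)$ is the eigenvalue of an odd Maass cusp form.
\item On the line $\Rea s=\frac12$, the zeros of $Z^V_+$ are the $s$ for which $s(1-s)$ is the eigenvalue of an even Maass cusp form. Off this line they are the zeros of $Z$.
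\end{enumerate}
\end{thm}

As in \cite{Pohl}, the \emph{parameters of the even spectrum} in $\Rea s>0$ are by definition the zeros of $Z^V_+$.

\section{The transfer operators}\label{sec_TO}

The \emph{letters} are the elements $h_1^\ell$ and $h_{q-1}^\ell$ with $\ell\in\N$, and $h_2,\ldots,h_{q-2}$. The \emph{type} $t(a)$ of a letter $a$ is $1$, $q-1$ and $r$, respectively. For types $i,j$ we write $i\to j$ unless $i=j=1$ or $i=j=q-1$. A sequence $(a_j)$ of letters is \emph{reduced} if $t(a_j)\to t(a_{j+1})$ for all $j$. By \eqref{symm}, conjugation by $Q$ permutes the letters. It acts on types by the involution $i\mapsto\bar\imath$ that exchanges $1$ and $q-1$.

In \cite{MP}, open neighborhoods $\mc D_{q-1},\mc D_r,\mc D_1\subseteq P^1(\C)$ of the intervals $[0,1/\lambda]$, $[1/\lambda,\lambda]$, $[\lambda,\infty]$ are fixed. All functions and derivatives on them are read in the chart $z\mapsto(z-1)/(z+1)$, in which they are discs with real centers. They satisfy
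\begin{equation}\label{discs}
 Q.\mc D_i=\mc D_{\bar\imath},\qquad a.\overline{\mc D_i}\subseteq\mc D_{t(a)}\quad\text{if $t(a)\to i$},
\end{equation}
and $\overline{\mc D_i}$ contains $\infty$ only for $i=1$ and $0$ only for $i=q-1$. Let $B_i$ be the Banach space of continuous functions on $\overline{\mc D_i}$ that are holomorphic on $\mc D_i$. We set
\[
 \tau_s(g^{-1})f\sceq|g'|^s\cdot(f\circ g),
\]
where $|g'|^s$ is continued holomorphically from the real axis. On $B_{q-1}\times B_r\times B_1$ define
\begin{equation}\label{Ls}
 (\mc L_sf)_i\sceq\sum_{a\colon t(a)\to i}\tau_s(a^{-1})f_{t(a)},\qquad(\Theta f)_i\sceq\tau_s(Q)f_{\bar\imath}.
\end{equation}
By \eqref{symm}, the involution $\Theta$ commutes with $\mc L_s$. On $B_{q-1}\times B_r$ define
\[
 \mc L_s^\pm\sceq
 \begin{pmatrix}
 \pm\sum\limits_{\ell\in\N}\tau_s(Qg_{q-1}^\ell) & \mc M_s^\pm\\
 \sum\limits_{\ell\in\N}\big(\tau_s(g_{q-1}^\ell)\pm\tau_s(Qg_{q-1}^\ell)\big) & \mc M_s^\pm
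 \end{pmatrix},
\]
where
\[
 \mc M_s^\pm\sceq\sum_{q/2\leq k\leq q-2}c_k\big(\tau_s(g_k)\pm\tau_s(Qg_k)\big)
\]
with $c_k=\frac12$ for $k=q/2$ and $c_k=1$ otherwise, as in \cite{Pohl}.

\begin{thm}[\cite{MP}]\label{MP}
For $\Rea s>\frac12$, the operators $\mc L_s$ and $\mc L_s^\pm$ are nuclear of order $0$. As functions of $s$, they and their Fredholm determinants continue meromorphically to $\C$.
\end{thm}

Theorem~\ref{main} refers to the zeros of these meromorphic functions. We also need the standard trace formula for composition operators \cite{Ruelle}. If a M\"obius transformation $w$ maps $\overline{\mc D_i}$ into $\mc D_i$, then it has a unique fixed point $z_w\in\mc D_i$, we have $|w'(z_w)|<1$, and for $\varphi\in B_i$,
\begin{equation}\label{Ruelle}
 \Tr\big(f\mapsto\varphi\cdot(f\circ w)\big)=\frac{\varphi(z_w)}{1-w'(z_w)}.
\end{equation}

\section{Strategy of the proof of Theorem~\ref{main}}\label{sec_strategy}

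The traces of the powers of $\mc L_s^\pm$ are the averages of $\Tr\mc L_s^n$ and $\pm\Tr\Theta\mc L_s^n$. These are sums over words that represent elements of $\Gamma$ and of $\Gamma Q$, respectively. We sort all words by conjugacy under $\Gamma$, not under $\wt\Gamma$. The centralizer of a hyperbolic element in $\wt\Gamma$ may contain a reflection, whereas its centralizer in $\Gamma$ is always cyclic. Therefore one count covers every class. The resulting series agrees with $-\frac14\log Z^V_\pm$ up to terms from a single geodesic, and such terms cannot produce zeros or poles in $\Rea s>0$.

\section{Hecke triangle groups $\Gamma_q$ with arbitrary $q$}\label{sec_proof}

\subsection{Conjugacy classes and Fredholm determinants of transfer operators}

For hyperbolic $\gamma\in\wt\Gamma$ let
\[
 \chi_+(\gamma)\sceq1,\qquad\chi_-(\gamma)\sceq\det\gamma,\qquad\omega_s(\gamma)\sceq\frac{N(\gamma)^{-s}}{1-\det\gamma\cdot N(\gamma)^{-1}}.
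\]

\begin{thm}\label{detformula}
For $\Rea s>2$ we have
\[
 \det(1-\mc L_s^\pm)=\exp\Big(-\sum_{[\gamma]}\frac{\chi_\pm(\gamma)}{\nu(\gamma)}\,\omega_s(\gamma)\Big),
\]
where the sum runs over the $\Gamma$-conjugacy classes of hyperbolic elements of $\wt\Gamma$ and converges absolutely.
\end{thm}

A \emph{regular word} of length $n\in\N$ is a tuple $(a_1,\ldots,a_n;\eps)$ of $n$ letters and an exponent $\eps\in\{0,1\}$ such that the sequence $a_1,\ldots,a_n,Q^\eps a_1Q^\eps$ is reduced. It \emph{represents} the element $w=a_1\cdots a_nQ^\eps$. Let $W_n$ be the set of these words.

\begin{lemma}\label{traces}
Regular words represent hyperbolic elements. For $\Rea s>\frac12$ and $n\in\N$,
\[
 \Tr(\mc L_s^\pm)^n=\frac12\sum_{w\in W_n}\chi_\pm(w)\,\omega_s(w).
\]
\end{lemma}

\begin{proof}
The second row of $\mc L_s^\pm$ has $1\pm\tau_s(Q)$ as a left factor. So the range of $\mc L_s^\pm$ lies in the complemented subspace
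\[
 V^\pm\sceq\{(f_{q-1},f_r)\mid\tau_s(Q)f_r=\pm f_r\},
\]
and traces may be computed on $V^\pm$. Adjoining the component $f_1\sceq\pm\tau_s(Q)f_{q-1}$ identifies $V^\pm$ with the $\pm1$-eigenspace of $\Theta$. There, \eqref{symm} gives
\[
 \pm\tau_s(Qg_k)f_r=\tau_s(g_{q-k})f_r,\qquad\pm\tau_s(Qg_{q-1}^\ell)f_{q-1}=\tau_s(g_1^\ell)f_1.
\]
In particular, $\mc M_s^\pm f_r=\sum_{k=2}^{q-2}\tau_s(g_k)f_r$. Thus the two rows of $\mc L_s^\pm$ become the first two rows of $\mc L_s$, and the identification turns $\mc L_s^\pm$ into $\mc L_s$. Hence
\begin{equation}\label{projection}
 \Tr(\mc L_s^\pm)^n=\tfrac12\Tr\mc L_s^n\pm\tfrac12\Tr\Theta\mc L_s^n.
\end{equation}

We may take these traces termwise. Indeed, for $i\neq1$ the sets $h_1^\ell.\overline{\mc D_i}$ shrink to $\infty\in\mc D_1$, and $(h_1^\ell)'=O(\ell^{-2})$ on $\overline{\mc D_i}$. So all $\tau_s(h_1^{-\ell})$ factor through the restriction to one smaller disc, which is a nuclear map, and their nuclear norms are $O(\ell^{-2\Rea s})$. The same holds for $h_{q-1}$.

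By \eqref{Ls}, the component $(\Theta^\eps\mc L_s^nf)_i$ is the sum of the terms
\[
 \tau_s(w^{-1})f_{t(a_1)},\qquad w=a_1\cdots a_nQ^\eps,
\]
over all reduced sequences $a_1,\ldots,a_n$ with $t(a_n)\to i$ if $\eps=0$, and with $t(a_n)\to\bar\imath$ if $\eps=1$. The diagonal terms are those with $i=t(a_1)$, so they are indexed by the regular words with exponent $\eps$. For such a word, $w.\overline{\mc D_i}\subseteq\mc D_i$ by \eqref{discs}. Hence $|w'(z_w)|<1$, so $w$ is hyperbolic with attracting fixed point $z_w$. By \eqref{Ruelle}, the term has trace $\omega_s(w)$. Now insert this into \eqref{projection}.
\end{proof}

To sort the regular words into conjugacy classes we use the half-plane
\[
 H\sceq\{z\in\h\mid\Rea z>0\}=Q.H.
\]
An oriented geodesic \emph{enters} a half-plane if it crosses the boundary from the outside to the inside.

\begin{lemma}\label{cutting}
Let $A$ be an oriented geodesic without cuspidal endpoints. Up to a shift of the index, there is exactly one sequence $(y_j)_{j\in\Z}$ in $\Gamma$ such that $A$ enters every $y_j.H$ and the elements $a_j\sceq y_{j-1}^{-1}y_j$ form a reduced sequence of letters.
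\end{lemma}

\begin{proof}
The triangle with vertices $0,\varrho,\infty$ is a fundamental domain for $\Gamma$. It arises from the usual one, $\{|z|>1,\ |\Rea z|<\lambda/2\}$, by applying $S$ to the left half. Its images under the powers of $U$ fill an ideal $q$-gon $\Pi$, which lies in $H$ and has $\partial H$ as a side. Thus the translates of $\Pi$ tile $\h$, and $x\mapsto x.H$ is a bijection from $\Gamma$ onto the set of half-planes bounded by edges of the tiling. The half-planes beyond the other sides of $\Pi$ are $U^kS.H=h_k.H$ for $1\leq k\leq q-1$.

As $A$ has no vertex of the tiling as an endpoint, it crosses a bi-infinite sequence of edges. The half-planes that it enters there are, in order, $x_j.H$ ($j\in\Z$) with
\[
 x_{j-1}^{-1}x_j\in\{h_1,\ldots,h_{q-1}\}.
\]
These increments contain no infinite run of $h_1$'s. For if $A$ entered $xh_1^\ell.H=x.\{\Rea z>\ell\lambda\}$ for all $\ell\geq0$ or for all $\ell\leq0$, then $x.\infty$ would be an endpoint of $A$. The same applies to $h_{q-1}=Qh_1Q$. Merging each maximal run of $h_1$'s or of $h_{q-1}$'s into one letter yields a subsequence $(y_j)$ as required.

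Conversely, given any such $(y_j)$, spell out its letters as products of the $h_k$. Each inserted half-plane lies between two that $A$ enters, so $A$ enters it as well, and we recover $(x_j)$. Since $(a_j)$ is reduced, its letters of types $1$ and $q-1$ are the maximal runs. This proves uniqueness.
\end{proof}

\begin{prop}\label{count}
Let $\gamma\in\wt\Gamma$ be hyperbolic and $\nu\sceq\nu(\gamma)$.
\begin{enumerate}[{\rm (i)}]
\item There is $n\in\N$ such that exactly $2n/\nu$ regular words represent elements of $[\gamma]$, and all of them have length $n$.
\item If $\gamma$ is a glide reflection and $\nu$ is even, then $q$ is even and $[\gamma]=[h_{q/2}^{\nu/2}Q]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma Q^\eps$, and let $(y_j)$ and $(a_j)$ be the sequences of the axis $A$ of $\gamma$. The sequences $(\gamma y_jQ^\eps)$ and $(\gamma_0y_j)$ also have the properties in Lemma~\ref{cutting}, because $\gamma$ and $\gamma_0$ preserve $A$ and $Q$ preserves $H$. Both elements move $A$ forward. By uniqueness there are $n,p\in\N$ such that for all $j$,
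\[
 \gamma y_j=y_{j+n}Q^\eps,\qquad\gamma_0y_j=y_{j+p}.
\]
It follows that $a_{j+n}=Q^\eps a_jQ^\eps$ and $a_{j+p}=a_j$. From $\gamma^2=\gamma_0^\nu$ we get $2n=\nu p$.

For each $j$, the word $w_j\sceq(a_{j+1},\ldots,a_{j+n};\eps)$ is regular and represents $y_j^{-1}\gamma y_j$. Clearly $w_{j+p}=w_j$. If $w_i=w_j$, then $y_iy_j^{-1}$ commutes with $\gamma$, hence is a power of $\gamma_0$, and so $i\equiv j\bmod p$. Thus there are exactly $p=2n/\nu$ distinct words $w_j$.

Now let $(b_1,\ldots,b_m;\eps)$ be any regular word that represents $x^{-1}\gamma x$ for some $x\in\Gamma$. Extend it to a reduced sequence $(b_j)_{j\in\Z}$ by $b_{j+m}=Q^\eps b_jQ^\eps$, and define $(y'_j)_{j\in\Z}$ by $y'_0=x$ and $y'_j=y'_{j-1}b_j$. Then $\gamma y'_j=y'_{j+m}Q^\eps$ holds for $j=0$ and hence for all $j$. So $\gamma$ maps each half-plane $y'_j.H$ into itself. Its attracting fixed point therefore lies in the closure of $y'_j.H$, and its repelling fixed point in the closure of the complement. Neither point is cuspidal, so $A$ enters $y'_j.H$. By Lemma~\ref{cutting}, $(y'_j)$ is a shift of $(y_j)$. Hence $m=n$, and the word is one of the $w_j$. This proves (i).

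In the situation of (ii), $p$ divides $n$, so $a_j=a_{j+n}=Qa_jQ$ for all $j$. By \eqref{symm}, $q$ is even and every $a_j$ equals $h_{q/2}$. Then all $w_j$ coincide, so $p=1$ and $n=\nu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{detformula}]
A hyperbolic element of $\Gamma$ has at most two square roots in $\wt\Gamma$, and $N(\gamma)=N(\gamma^2)^{1/2}$. The sum of $N(g)^{-\sigma}$ over the hyperbolic classes of $\Gamma$ converges for $\sigma>1$. Hence $\sum_{[\gamma]}|\omega_s(\gamma)|$ converges for $\Rea s>2$. By Lemma~\ref{traces} and Proposition~\ref{count}(i), the class $[\gamma]$ contributes
\[
 \frac1n\cdot\frac12\cdot\frac{2n}{\nu(\gamma)}\cdot\chi_\pm(\gamma)\,\omega_s(\gamma)
\]
to $\sum_{n\in\N}\frac1n\Tr(\mc L_s^\pm)^n$. This series therefore converges absolutely, and the exponential of its negative is $\det(1-\mc L_s^\pm)$.
\end{proof}

\subsection{Zeta functions and eigenvalues}

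\begin{prop}\label{compare}
There is a holomorphic, zero-free function $C$ on $\Rea s>0$ such that, on this half-plane,
\[
 Z^V_\pm(s)=\det(1-\mc L_s^\pm)^4\,C(s)^{\pm1}.
\]
\end{prop}

\begin{proof}
Let $\Rea s>2$. We split the sum $\sum_{[\gamma]}\omega_s(\gamma)/\nu(\gamma)$ into three parts.

The classes in $\Gamma$ are the $[g^j]$ with $g=g_0$ and $j\in\N$, and $\nu(g^j)=2j$. They contribute
\[
 \sum_{[g]}\sum_{j\in\N}\frac1{2j}\,\frac{N(g)^{-js}}{1-N(g)^{-j}}=-\frac12\log Z(s).
\]

If $\gamma$ is a glide reflection with odd $\nu=\nu(\gamma)$, then $h\sceq\gamma\gamma_0^{(1-\nu)/2}$ satisfies $h^2=\gamma_0$ and $h^\nu=\gamma$. So these classes are listed without repetition by the $[h^j]$ with $j$ odd and $\nu(h)=1$. The condition $\nu(h)=1$ is equivalent to $[h]\in\mc P$. Indeed, proper powers have $\nu>1$ and boundary classes have even $\nu$. Conversely, for $[h]\in\mc P$ the number $\nu(h)$ is odd by Proposition~\ref{count}(ii), and then equals $1$ by primitivity. Since $\log\frac{1+x}{1-x}=\sum_{j\text{ odd}}2x^j/j$, these classes contribute
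\[
 \sum_{[h]\in\mc P}\ \sum_{j\text{ odd}}\frac1j\,\frac{N(h)^{-js}}{1+N(h)^{-j}}=-\frac12\log Y(s).
\]

By Proposition~\ref{count}(ii), the remaining classes are the boundary classes. Their contribution $b(s)$ is $0$ for odd $q$. For even $q$ it is
\[
 b(s)=\sum_{j\in\N}\frac1{2j}\,\frac{N(h_{q/2})^{-js}}{1+N(h_{q/2})^{-j}},
\]
which converges and is holomorphic on all of $\Rea s>0$.

Theorem~\ref{detformula} now gives $\det(1-\mc L_s^\pm)^4=Z(s)^2\,Y(s)^{\pm2}\,e^{\mp4b(s)}$. By \eqref{ZV}, the claim holds for $\Rea s>2$ with $C\sceq Ee^{4b}$. By Theorems~\ref{Venkov} and \ref{MP}, both sides are meromorphic on $\Rea s>0$, so the identity extends to this half-plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{compare}, $\det(1-\mc L_s^\pm)$ and $Z^V_\pm$ have the same zeros in $\Rea s>0$. Those of $Z^V_-$ are the spectral parameters of the odd Maass cusp forms by Theorem~\ref{Venkov}(i). Those of $Z^V_+$ are the parameters of the even spectrum.
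\end{proof}

\section{Concluding remarks}\label{sec_remarks}

The proof also controls multiplicities: at every point of $\Rea s>0$, the order of $Z^V_\pm$ is four times that of $\det(1-\mc L_s^\pm)$. When the two formulas of Theorem~\ref{detformula} are multiplied, the glide reflections cancel, and we recover the factorization $Z(s)=\det(1-\mc L_s^+)\det(1-\mc L_s^-)$ of \cite{MP}.

For odd $q$ we have $C=1$. For even $q$, expanding $b$ gives
\[
 C(s)=\prod_{k=0}^\infty\big(1-N(h_{q/2})^{-2(s+k)}\big)^{(-1)^{k+1}},
\]
which is the correction factor found in \cite{Pohl}.

Finally, for $\Rea s=\frac12$ and $s\neq\frac12$, the continued operators $\mc L_s^\pm$ have no pole \cite{MP}. Their determinants then vanish exactly when $1$ is an eigenvalue. So Theorems~\ref{main} and \ref{Venkov} show that $\mc L_s^+$ (resp.\@ $\mc L_s^-$) has a $1$-eigenfunction if and only if $s(1-s)$ is the eigenvalue of an even (resp.\@ odd) Maass cusp form. Like the proof in \cite{Pohl}, ours does not construct the cusp form from the eigenfunction. For that we refer to \cite{AP}.

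\end{document}
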